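\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hd}{\operatorname{h}}
\newcommand{\tl}{\operatorname{t}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Max}{\operatorname{Max}}
\advance\evensidemargin-.5in
\advance\oddsidemargin-.5in
\advance\textwidth1in

\begin{document}
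\title{Ghor algebras without the geodesic hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ghor algebra of an arbitrary nondegenerate dimer quiver on a surface of positive genus.
We compute the Krull dimension of its center, and prove that a central localization is noetherian if and only if it is an endomorphism ring at every vertex.
We also decide when the center is depicted by the cycle algebra; in genus two this can fail, even for geodesic algebras.
Finally, we show that a surface of genus at least two carries only finitely many noetherian ghor algebras, answering a question of Baur and Beil.
\end{abstract}

\maketitle

\section{Introduction}

The ghor algebra $A$ of a dimer quiver $Q$ is obtained from the path algebra by identifying two paths whenever they have the same endpoints and meet each perfect matching equally often.
On a torus these algebras are well understood.
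Either $A$ is a cancellative dimer algebra, hence a noncommutative crepant resolution of its center \cite{Br}, or $A$ is nonnoetherian \cite{B2}; in both cases the center has Krull dimension three \cite{B3}.

Baur and Beil \cite{BB1,BB2,BB3} have developed the theory in higher genus for \textit{geodesic} ghor algebras, those with enough families of parallel geodesic cycles.
The main theorems of \cite{BB1} describe the center of such an algebra and its geometry, and state that its noetherian central localizations are endomorphism rings.
Here we remove the geodesic hypothesis, prove the converse of the last statement, and correct one assertion about the geometry.

Let $\Sigma$ be a closed oriented surface of genus $g \geq 1$, possibly with pinched points, and set $N := \operatorname{rank} H_1(\Sigma)$.
The surfaces of \cite{BB1} are those with at most one pinch.
Let $Q$ be any dimer quiver on $\Sigma$ in which each arrow lies in a perfect matching.
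Each corner ring $e_iAe_i$ is isomorphic to a subalgebra $S_i$ of the polynomial ring on the perfect matchings.
Set\footnote{In \cite{BB1} these rings are defined using only the simple matchings. The two definitions agree whenever the simple matchings detect the relations of $A$, which is asserted for geodesic algebras in \cite[Corollary 3.14]{BB1}.}
$$R := \bigcap_{i \in Q_0} S_i, \qquad S := k\Big[\bigcup_{i \in Q_0} S_i\Big].$$
The ring $S$ is the \textit{cycle algebra} of $A$.

\begin{TheoremA} (Theorem \ref{center}.)
The center of $A$ is $R$, the cycle algebra $S$ is a normal Gorenstein toric ring, and $\dim R = \dim S = N+1$.
\end{TheoremA}

The center is usually nonnoetherian, and Beil \cite{B1} introduced the following notion to give such rings a geometry.

\begin{Definition}
A finitely generated overring $S'$ of a domain $R$ is a \textit{depiction} of $R$ if $\Spec S' \to \Spec R$ is surjective and
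\begin{equation} \label{U}
\{ \n \in \Max S' \mid R_{\n \cap R} = S'_{\n} \} = \{ \n \in \Max S' \mid R_{\n \cap R} \text{ is noetherian} \} \neq \emptyset.
\end{equation}
\end{Definition}

\begin{TheoremB} (Corollary \ref{locus}, Theorems \ref{depiction}, \ref{counter}.)
The cycle algebra always satisfies (\ref{U}).
The following are equivalent:
\begin{enumerate}
\item $R$ has a depiction;
\item $S$ is a depiction of $R$;
\item if one monomial of $R$ divides a power of another in $S$, then it divides a power of it in $R$.
\end{enumerate}
These conditions fail for a geodesic ghor algebra on the smooth surface of genus $2$.
\end{TheoremB}

Thus \cite[Theorem B.1]{BB1} does not hold as stated.
The step that fails is the claim in \cite[Lemma 4.4]{BB1} that each maximal ideal of $R$ generates a proper ideal of $S$.
By contrast, \cite[Theorem C]{BB1} extends to all ghor algebras and becomes an equivalence.
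This is our main result.
For $\p \in \Spec R$, write $A_{\p} := A \otimes_R R_{\p}$.

\begin{TheoremC} (Theorems \ref{local}, \ref{endo}.)
For each $\p \in \Spec R$, the following are equivalent:
\begin{enumerate}
\item $R_{\p}$ is noetherian;
\item $A_{\p}$ is left (equivalently, right) noetherian;
\item $A_{\p}$ is a finitely generated $R_{\p}$-module;
\item $R$ and $S$ become equal after inverting a monomial in $R \setminus \p$;
\item $A_{\p} \cong \End_{R_{\p}}(A_{\p}e_i)$ as $R_{\p}$-algebras, for every $i \in Q_0$.
\end{enumerate}
Moreover, $A$ is noetherian if and only if $R$ is, if and only if $R = S$, if and only if $A \cong \End_R(Ae_i)$ as $R$-algebras for every $i$.
\end{TheoremC}

On a torus the final statement is known \cite{Br,B2}, and there are infinitely many noetherian ghor algebras.
In \cite[footnote 2]{BB2}, Baur and Beil raise the possibility that there are only finitely many in each genus $g \geq 2$.
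We prove that this is so.

\begin{TheoremD} (Theorem \ref{finite}.)
If $g \geq 2$, then up to isomorphism there are only finitely many noetherian ghor algebras on $\Sigma$.
\end{TheoremD}

The algebras in Theorem C need not be noncommutative crepant resolutions (Example \ref{singular}).
We do not know whether they are always Cohen--Macaulay.
Nor do we determine the largest number of vertices in Theorem D; on a smooth surface it is at least $2g+2$ (Example \ref{cyclic}).

Our proofs replace the subdivisions of \cite{BB1} with two classical tools of matching theory, Egerv\'ary's theorem and the Dulmage--Mendelsohn decomposition.
The cone spanned by the perfect matchings was considered in arbitrary genus by Broomhead \cite[Section 2.3]{Br}.
Proposition \ref{sphere} borrows from Davison's work on cancellative dimer algebras \cite{D} the idea that a path which cannot be extended sweeps out a sphere.
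The new difficulty is that equal paths in a ghor algebra need not be homotopic.

\section{Preliminary definitions}

\begin{Notation}
The field $k$ is algebraically closed.
We write $\tl(p)$ and $\hd(p)$ for the tail and head of a path $p$.
A \textit{cycle} is a nontrivial closed path, and it is \textit{simple} if it repeats no vertex.
\end{Notation}

A \textit{surface} $\Sigma$ is obtained from a closed connected oriented surface $\tilde{\Sigma}$, of genus $g$, by making identifications among finitely many points.
The images of these points are called \textit{pinched}.

\begin{Definition}
A \textit{dimer quiver} on $\tilde{\Sigma}$ is a quiver that forms the $1$-skeleton of a cell structure in which each face is bounded by an oriented cycle, called a \textit{unit cycle}.
A dimer quiver $Q$ on $\Sigma$ is the image of one on $\tilde{\Sigma}$ that has the identified points among its vertices.
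\begin{itemize}
\item A \textit{perfect matching} is a set of arrows containing exactly one arrow of each unit cycle. Denote the set of perfect matchings by $\mathcal{P}$.
\item A perfect matching $x$ is \textit{simple} if $Q \setminus x$ is strongly connected. Denote the set of simple matchings by $\mathcal{S}$.
\item $Q$ is \textit{nondegenerate} if every arrow lies in a perfect matching.
\end{itemize}
\end{Definition}

Color a face black or white according as its unit cycle is positively or negatively oriented.
Each arrow $a$ then occurs once in a black face $a^+$ and once in a white face $a^-$.
The faces and arrows are thus the nodes and edges of a connected bipartite graph $G$.
Conversely, suppose a finite quiver without isolated vertices has black and white cycles with these properties.
Gluing polygons along the arrows makes it a dimer quiver on some surface.

\textit{Except in Lemma \ref{sweep} and Proposition \ref{sphere}, we assume that $g \geq 1$ and that $Q$ is nondegenerate.}

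\begin{Notation}
A \textit{chain} is an element of $\Z^{Q_1}$, and a \textit{circulation} is a chain $u$ with $\partial u = 0$.
We regard paths as chains.
A nonnegative chain with boundary $j - i$ is a sum of a path from $i$ to $j$ and simple cycles.
A nonnegative circulation with connected support is a closed path, based at any of its vertices.

For an integer function $\varphi$ on the faces, set
$$(\delta \varphi)(a) := \varphi(a^+) - \varphi(a^-), \qquad \deg \varphi := \sum_{f \text{ black}} \varphi(f) - \sum_{f \text{ white}} \varphi(f).$$
For a set $X$ of faces, let $[X]$ be their sum, oriented as in $\Sigma$; then $\partial [X] = \delta 1_X$.
Set
$$\Lambda := \Z^{Q_1}/\{ \delta \varphi \mid \deg \varphi = 0 \}, \qquad M := \ker (\partial : \Lambda \to \Z^{Q_0}).$$
The image $\bar{u} \in \Lambda$ of a chain $u$ is its \textit{class}.
All unit cycles have the same class $\sigma$, and $\delta \varphi$ has class $(\deg \varphi)\sigma$.
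Hence $M/\Z\sigma = H_1(\Sigma)$.
Each $y \in \mathcal{P}$ defines a homomorphism $y: \Lambda \to \Z$ by $y(\bar{u}) := \sum_{a \in y} u(a)$, and $y(\sigma) = 1$.
In particular, $M \cong \Z^{N+1}$.

Let $\Lambda^+$ be the set of classes of nonnegative chains, and $M^+ := M \cap \Lambda^+$.
For $m \in \Lambda^+$, set
$$F(m) := \{ y \in \mathcal{P} \mid y(m) = 0 \}.$$
Let $Q_m$ be the subquiver consisting of all vertices, and of those arrows that lie in no member of $F(m)$.
The remaining arrows form a spanning subgraph of $G$, whose connected components we call the \textit{regions} of $m$.
We use the same notation for a nonnegative chain as for its class.
\end{Notation}

\begin{Lemma} \label{eg}
Let $m \in \Lambda$.
\begin{enumerate}
\item $m \in \Lambda^+$ if and only if $y(m) \geq 0$ for all $y \in \mathcal{P}$.
\item $m = 0$ if and only if $y(m) = 0$ for all $y \in \mathcal{P}$.
\item If $m \in \Lambda^+$, then an arrow lies in $Q_m$ if and only if it occurs in a nonnegative chain of class $m$.
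If $m \in M^+$, then each component of $Q_m$ is strongly connected.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m = \bar{u}$ and $\mu := \min_y y(m)$.
Egerv\'ary's theorem \cite[Chapter 17]{Sc} states that there is an integer function $\varphi$ with $u - \delta \varphi \geq 0$ and $\deg \varphi = \mu$.
Thus $m - \mu \sigma \in \Lambda^+$, which gives (1).
Statement (2) follows from (1) and nondegeneracy.
An arrow $a$ lies in $Q_m$ exactly when $y(m - \bar{a}) \geq 0$ for all $y$, so the first part of (3) follows from (1).
If $m \in M^+$, then each arrow of $Q_m$ therefore occurs in a nonnegative circulation supported in $Q_m$, and so lies on a cycle of $Q_m$.
\end{proof}

\begin{Definition}
Let $\eta: kQ \to M_{|Q_0|}(k[\mathcal{P}])$ send a path $p$ to the matrix whose only nonzero entry is $\prod_{y} y^{y(\bar{p})}$, in position $(\hd(p), \tl(p))$.
The \textit{ghor algebra} of $Q$ is $A := kQ/\ker \eta$.
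\end{Definition}

By Lemma \ref{eg}.2, we may identify $e_jAe_i$ with the span of the monomials $\chi^{\bar{p}}$ in the group algebra $k[\Lambda]$, where $p$ runs over the paths from $i$ to $j$.
Let $M_i$ be the monoid of classes of closed paths at $i$, and set $M_R := \bigcap_i M_i$.
Then
$$S_i = k[M_i], \qquad R = k[M_R], \qquad S = k[M^+].$$

\section{From topology to algebra: sweeps and simple matchings}

In this section we give two conditions under which a path that avoids some perfect matching also avoids one of a special kind.
The first lemma is a form of the Dulmage--Mendelsohn decomposition \cite{LP}.
An arrow is \textit{adjacent} to a region $X$ if it lies on a face of $X$.

\begin{Lemma} \label{sweep}
Let $Q$ be any dimer quiver, and $u$ a nonnegative chain with $F(u) \neq \emptyset$.
The members of $F(u)$ are the unions of one perfect matching of each region of $u$.
The regions can be ordered $X_1, \ldots, X_s$ so that the chains
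$$u_t := u - \partial[X_1] - \cdots - \partial[X_t], \qquad 0 \leq t \leq s,$$
are nonnegative, supported in $Q_u$, and of class $\bar{u}$.
Moreover $u_s = u$.
Each arrow of $Q_u$ adjacent to $X_t$ occurs in $u_{t-1}$ or $u_t$, and occurs in both if both of its faces are in $X_t$.
\end{Lemma}

\begin{proof}
The first statement is clear, and shows that each region has equally many black and white faces.

Fix $y \in F(u)$ and delete from $G$ the arrows that occur in $u$.
Orient the edges of $y$ both ways, and the other edges from black to white.
An edge outside $y$ lies in a member of $F(u)$ exactly when it lies on a $y$-alternating cycle, that is, on a directed cycle.
So the strong components are the regions.
Order them so that each edge between different regions leads from a later region to an earlier one.

An arrow $a$ of $Q_u$ with $u(a) = 0$ then has $a^-$ in a strictly earlier region than $a^+$.
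All the claims now follow from the formula
$$u_t(a) = u(a) - 1_{X_1 \cup \cdots \cup X_t}(a^+) + 1_{X_1 \cup \cdots \cup X_t}(a^-). \qedhere$$
\end{proof}

\begin{Proposition} \label{sphere}
Let $Q$ be any dimer quiver, and $p$ a nontrivial path with $F(p) \neq \emptyset$.
If $Q \setminus y$ has no cycles for every $y \in F(p)$, then $g = 0$.
\end{Proposition}

\begin{proof}
Call an arrow \textit{free} for $p$ if it lies in some, but not all, members of $F(p)$.
The free arrows are the edges of the regions that have more than one edge.
We induct on their number.

Apply Lemma \ref{sweep} to $p$.
Since $Q_p$ has no cycles, the resulting chains $p = p_0, p_1, \ldots, p_s = p$ are paths from $\tl(p)$ to $\hd(p)$ without repeated vertices.
A homotopy between two paths, with fixed endpoints, determines a cellular $2$-chain whose boundary is their difference.
We will show that $p_{t-1}$ is homotopic to $p_t$ by a homotopy with $2$-chain $[X_t]$.
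Together, these homotopies give a map $S^2 \to \Sigma$ that represents the fundamental class $[\Sigma] \neq 0$.
But if $g \geq 1$, then $\Sigma$ is homotopy equivalent to a wedge of $\tilde{\Sigma}$ and circles, and so is aspherical.
Hence $g = 0$.

Fix $t$, and set $X := X_t$, $q := p_{t-1}$, $q' := p_t$.
Some arrow of $Q_p$ is adjacent to $X$, since $G$ is connected and $p$ is nontrivial.

(i) Suppose $X$ has a single edge $a$.
Deleting $a$ from its black and white unit cycles leaves two paths $b$, $b'$ in $Q_p$ with the same endpoints.
They are not both trivial, so neither is, as $Q_p$ has no cycles.
Every arrow of $b$ occurs in $q$, so $b$ is a subpath of $q$.
Replacing $b$ by $b'$ gives $q'$, and the two faces of $X$ provide the homotopy.

(ii) Suppose $X$ has more than one edge.
Remove from $q$ and $q'$ their longest common terminal subpath that has no arrow adjacent to $X$.
Both paths remain nontrivial.

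We construct a new dimer quiver $Q'$.
Take a new arrow $\alpha$ from $\hd(q)$ to $\tl(q)$.
The faces of $Q'$ are those of $X$, a white face bounded by $\alpha q$, and a black face bounded by $\alpha q'$.
An arrow of $Q_p$ with both faces in $X$ occurs in both $q$ and $q'$, and we double it: one copy lies on its black face and on $\alpha q$, and the other on its white face and on $\alpha q'$.
The vertices of $Q'$ are the vertices of $Q$ met by these arrows.
Since $q - q' = \partial [X]$, each arrow now occurs once in a black face and once in a white face.
The associated bipartite graph is connected, so $Q'$ is a dimer quiver on some surface $\Sigma'$.

A perfect matching of $Q'$ avoiding $q$ must contain $\alpha$.
The members $y'$ of $F(q)$ in $Q'$ are therefore the sets $\{\alpha\} \cup y_X$, with $y_X$ a perfect matching of $X$.
Extend $y_X$ to some $y \in F(p)$.
Then $Q' \setminus y'$ maps to $Q \setminus y$, and so has no cycles.
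The free arrows for $q$ are the edges of $X$.

We claim that some edge $a$ of $X$ has tail $j := \hd(q)$.
Otherwise $\alpha$ is the only arrow of $Q'$ with tail $j$.
Every vertex has as many incoming as outgoing arrows, so $q$ and $q'$ then end in the same arrow of $Q'$.
That arrow is not adjacent to $X$, contrary to our truncation.

Since $a$ is free, $F(aq)$ is a nonempty subset of $F(q)$.
The path $aq$ has fewer free arrows than $q$, and hence fewer than $p$.
By induction, $\tilde{\Sigma}'$ is a sphere.
Removing the interiors of $\alpha$ and its two faces from this sphere leaves a contractible complex.
In this complex $q$ and $q'$ are homotopic, necessarily with $2$-chain $[X]$.
Mapping the complex to $\Sigma$ gives the required homotopy.
\end{proof}

\begin{Proposition} \label{simple}
Let $0 \neq r \in M_R$, and let $p$ be a path.
If $F(p) \cap F(r)$ is nonempty, then it contains a simple matching.
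\end{Proposition}

\begin{proof}
Choose $m \in r + M^+$ with $F(m)$ minimal subject to $F(m) \cap F(p) \neq \emptyset$.
Then $F(m) \subseteq F(r)$.
If $Q_m$ is connected, then every member of $F(m)$ is simple by Lemma \ref{eg}.3, and we are done.
So assume that $Q_m$ is disconnected.

(i) Let $p'$ be a path that begins with $p$ and avoids some $y \in F(m)$.
Every cycle $c$ of $Q \setminus y$ lies in $Q_m$, since otherwise $y \in F(m + \bar{c}) \subsetneq F(m)$.
Thus each arrow of $p'$ outside $Q_m$ leaves a component of $Q_m$, and $p'$ never returns to that component.
We may therefore choose $p'$ with the largest possible number of arrows outside $Q_m$.
Let $K$ be the component containing $\hd(p')$.
By maximality,
\begin{equation} \label{sink}
\text{every } y \in F(m) \cap F(p') \text{ contains all arrows that leave } K.
\end{equation}

(ii) Call a region of $m$ \textit{mixed} if one of its faces has vertices both in and outside $K$.
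Any other region has either all or none of its vertices in $K$.
We claim that there are at least two mixed regions.

Since $r \in M_R$, there are cycles $c$ in $K$ and $c'$ in another component of $Q_m$, both of class $r$.
Write $c - c' = \delta \varphi$.
The function $\varphi$ is constant on each region.
If there is at most one mixed region, then by adding a constant we may assume that $\varphi$ vanishes on it.
Let $\varphi'$ equal $\varphi$ on the regions with all vertices in $K$, and zero elsewhere.
Then $\delta\varphi'$ agrees with $\delta\varphi$ on the arrows with both ends in $K$, and vanishes on all others.
So $c = \delta \varphi'$, and $r \in \Z\sigma$.
But $F(r) \neq \emptyset$, so $r = 0$, a contradiction.

(iii) At most one arrow of $p'$ enters $K$.
By (ii) there is a mixed region $X$ that does not have this arrow as an edge.
Let $E^+$ and $E^-$ be the sets of edges of $X$ that, as arrows, leave and enter $K$ respectively.
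Arrows that leave or enter $K$ are not in $Q_m$.
Hence $E^+ \neq \emptyset$, and each face of $X$ contains equally many arrows of $E^+$ and $E^-$.

Fix $y \in F(m) \cap F(p')$.
By (\ref{sink}) we have $E^+ \subseteq y$, so this number is at most one.
Therefore $(y \setminus E^+) \cup E^-$ is a perfect matching.
It avoids both $Q_m$ and $p'$, and so belongs to $F(m) \cap F(p')$.
This contradicts (\ref{sink}).
\end{proof}

\section{Central geometry and endomorphism ring structure}

\subsection{The center and its Krull dimension}

\begin{Theorem} \label{center}
The center of $A$ is $R$, and $S$ is a normal Gorenstein toric ring.
There is an $\ell \geq 1$ such that $\chi^{\ell \sigma} S \subseteq R$.
Furthermore, $R[\chi^{-\sigma}] = S[\chi^{-\sigma}] = k[M]$ and $\dim R = \dim S = N+1$.
\end{Theorem}

\begin{proof}
A central element has the form $\sum_i z_i$ with $z_i \in e_iAe_i$.
Since $k[\Lambda]$ is a domain, it commutes with an arrow $a$ exactly when $z_{\tl(a)} = z_{\hd(a)}$ in $k[\Lambda]$.
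As $Q$ is connected, the center is $R$.

By Lemma \ref{eg}, $M^+$ is the set of lattice points of the pointed rational cone cut out by the inequalities $y \geq 0$.
Its interior lattice points are those with $y \geq 1$ for all $y$, namely the elements of $\sigma + M^+$.
Thus $S$ is normal and Gorenstein \cite[Theorem 6.3.5]{BH}, and $S[\chi^{-\sigma}] = k[M]$.

Let $\ell$ be the number of faces.
Adding all the unit cycles to a nonnegative circulation gives a closed path through every vertex.
So $\ell\sigma + M^+ \subseteq M_R$, and $R[\chi^{-\sigma}] = k[M]$.
Hence $R$ and $S$ have dimension at least $N+1$.
Equality holds because the dimension of a domain over $k$ is at most its transcendence degree.
\end{proof}

\subsection{Nonnoetherian central geometry}

Fix $\p \in \Spec R$, and set
$$T := \{ r \in M_R \mid \chi^r \notin \p \}.$$
Choose $r \in T$ with $F(r)$ minimal.
Since $T$ is a monoid, $F(r) \subseteq F(r')$ for all $r' \in T$.
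Set
$$\Phi := \{ c \in M^+ \mid F(r) \subseteq F(c) \}.$$
By Lemma \ref{eg}.1, $c \in M^+$ lies in $\Phi$ if and only if $\ell r - c \in M^+$ for large $\ell$.

\begin{Proposition} \label{saturate}
Let $i \in Q_0$, and suppose $S_{\p}$ is integral over $(S_i)_{\p}$.
Then $M^+$ is contained in the monoid $M' := M_i - T$.
\end{Proposition}

\begin{proof}
Let $c \in M^+$.
Clearing denominators in an integral equation gives $f \chi^{nc} = \sum_{j < n} f_j \chi^{jc}$, with $f \in R \setminus \p$ and $f_j \in S_i$.
Some monomial of $f$ is not in $\p$.
Comparing monomials shows that
\begin{equation} \label{multiple}
nc + r' \in M_i \ \text{ for some } n \geq 1 \text{ and } r' \in T.
\end{equation}

Let $K$ be the component of $Q_r$ containing $i$.
Let $b \in M_i \cap \Phi$ be the class of a closed path at $i$ whose support is $K$.

(i) We claim that every circulation $z$ supported in $K$ has its class in $M'$.
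Applying (\ref{multiple}) to $\ell r - b$ shows that a positive multiple of $-b$ lies in $M'$.
Since $b \in M'$, also $-b \in M'$.
For large $\ell$, the class $\bar{z} + \ell b$ is represented by a nonnegative circulation with support $K$, and so lies in $M_i$.
Thus $\bar{z} \in M'$.

(ii) We claim that $\Phi \subseteq M'$.
If $F(r) = \emptyset$, then $K = Q$ and (i) applies.
Otherwise, let $c = \bar{u} \in \Phi$, and take $n$, $r'$ as in (\ref{multiple}).
The closed paths at $i$ of classes $nc + r'$ and $r'$ lie in $K$.
Their difference is a circulation $z$ on $K$, and $nu - z = \delta \varphi$ for some $\varphi$.

Set $\varphi' := \lfloor \varphi/n \rfloor$.
On each arrow outside $K$ we have $\delta\varphi = nu$, and so $\delta \varphi' = u$.
Hence $u - \delta \varphi'$ is a circulation on $K$, of class $c - (\deg \varphi')\sigma$.
Evaluating at a member of $F(r)$ gives $\deg \varphi' = 0$.
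So $c \in M'$ by (i).

(iii) Finally, we show that each $c \in M^+$ lies in $M'$, by induction on $|c| := \sum_{y \in F(r)} y(c)$.
If $|c| = 0$, apply (ii).
Otherwise, a closed path at $i$ of class $nc + r'$ is not contained in $Q_r$.
Let $a$ be its first arrow outside $Q_r$; then $\tl(a) \in K$.

Since $F(c + r) \subseteq F(nc + r')$, the arrow $a$ lies in $Q_{c+r}$.
By Lemma \ref{eg}.3, we may write $c + r = c_1 + c_2$, where $c_1$ is the class of a cycle containing $a$ and $c_2 \in M^+$.
This cycle meets $K$, so $c_1 + b \in M_i$, and thus $c_1 \in M'$.
Moreover $|c_1| \geq 1$, so $|c_2| < |c|$, and $c_2 \in M'$ by induction.
Therefore $c = c_1 + c_2 - r \in M'$.
\end{proof}

\begin{Theorem} \label{local}
Conditions (1)--(4) of Theorem C are equivalent to each other, and to the condition
\begin{itemize}
\item[$(*)$] $S_{\p}$ is integral over $(S_i)_{\p}$ for every $i \in Q_0$.
\end{itemize}
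\end{Theorem}

\begin{proof}
Suppose (4) holds.
Then $R_{\p} = S_{\p}$ is noetherian, and $A_{\p}$ is generated over it by the paths without repeated vertices.
This gives (1), (2), and (3).

If (1) or (2) holds, then $R_{\p}$, respectively each corner ring $(S_i)_{\p}$, is noetherian.
By Theorem \ref{center}, $S_{\p}$ is isomorphic to an ideal of that ring, and so is a finite module over it.
If (3) holds, then $S_{\p}$ is generated by the rings $(S_i)_{\p}$, which are finite over $R_{\p}$.
In each case $(*)$ follows.

Finally, suppose $(*)$ holds.
The monoid $M^+$ and the set $Q_0$ are respectively finitely generated and finite.
So by Proposition \ref{saturate} there is a single $r' \in T$ such that $c + r' \in M_i$ for every generator $c$ of $M^+$ and every $i$.
Then $R[\chi^{-r'}] = S[\chi^{-r'}]$, which is (4).
\end{proof}

\begin{Corollary} \label{locus}
The cycle algebra satisfies (\ref{U}).
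The set in (\ref{U}) is open and dense in $\Max S$, and maps bijectively onto $\{ \mathfrak{m} \in \Max R \mid R_{\mathfrak{m}} \text{ is noetherian} \}$.
\end{Corollary}

\begin{proof}
By Theorem \ref{local}, both sides of (\ref{U}) equal the union of the open sets $\{ \chi^{r'} \neq 0 \}$, taken over all $r' \in M_R$ with $R[\chi^{-r'}] = S[\chi^{-r'}]$.
The same description holds in $\Max R$.
By Theorem \ref{center}, $r' = \sigma$ is one such element.
\end{proof}

\begin{Theorem} \label{depiction}
Conditions (1)--(3) of Theorem B are each equivalent to the surjectivity of $\Spec S \to \Spec R$.
\end{Theorem}

\begin{proof}
(i) By Corollary \ref{locus}, surjectivity is equivalent to (2), and (2) implies (1).
Suppose $S'$ is a depiction of $R$.
Since $\chi^{\ell\sigma} S \subseteq S'$ and $S'$ is noetherian, the ring $SS'$ is integral over $S'$.
So $\Spec SS' \to \Spec S' \to \Spec R$ is surjective, and this map factors through $\Spec S$.

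(ii) Suppose the map is surjective.
Let $r_1, r_2 \in M_R$ be such that $\chi^{r_1}$ divides a power of $\chi^{r_2}$ in $S$.
Define a homomorphism $R \to k$ by sending a monomial to $1$ if it divides a power of $\chi^{r_2}$ in $R$, and to $0$ otherwise.
A prime of $S$ over its kernel does not contain $\chi^{r_2}$, and so does not contain $\chi^{r_1}$.
Hence $\chi^{r_1} \mapsto 1$, which proves (3).

(iii) Suppose (3) holds, and let $\p$, $T$, $r$, $\Phi$ be as above.
By (3), each monomial of $R$ with exponent in $\Phi$ divides a power of $\chi^r$ in $R$.
Thus $\Phi \cap M_R = T$.
The homomorphism $S \to k[\Z\Phi]$ that kills the monomials with exponent outside $\Phi$ therefore restricts to a map $R \to k[\Z T]$.
The prime $\p$ is the preimage of a prime of $k[\Z T]$.
This prime lifts to $k[\Z \Phi]$, which is free over $k[\Z T]$, and the preimage of the lift in $S$ lies over $\p$.
\end{proof}

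\begin{Theorem} \label{counter}
There is a ghor algebra on the smooth surface of genus $2$ that is geodesic in the sense of \cite[Definition 2.6]{BB1}, and whose center has no depiction.
\end{Theorem}

\begin{proof}
Let $Q$ have two vertices, loops $a, b$ at vertex $1$, loops $b', c$ at vertex $2$, and arrows $s_n: 1 \to 2$ and $t_n: 2 \to 1$ for $n = 1,2,3$.
Its unit cycles, with arrows listed in the order traversed, are
$$\begin{array}{llll}
\text{black:} & (a, s_1, t_1), & (s_2, b', t_2), & (b, s_3, c, t_3),\\
\text{white:} & (s_1, b', c, t_1), & (b, s_2, t_2), & (a, s_3, t_3).
\end{array}$$
The arrow ends at each vertex form a single circle, in the orders
\begin{align*}
1: & \quad t_1,\ a^{\rm out},\ t_3,\ b^{\rm out},\ t_2,\ s_2,\ b^{\rm in},\ s_3,\ a^{\rm in},\ s_1;\\
2: & \quad s_1,\ t_1,\ c^{\rm in},\ t_3,\ s_3,\ c^{\rm out},\ b'^{\rm in},\ t_2,\ s_2,\ b'^{\rm out}.
\end{align*}
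So $\Sigma$ is smooth, with Euler characteristic $2 - 10 + 6 = -2$.

There are eleven perfect matchings: the eight sets containing one of $s_n, t_n$ for each $n$, together with $\{a,b,b'\}$, $\{a,c,s_2\}$, and $\{a,c,t_2\}$.
Only $\{s_1,s_2,s_3\}$ and $\{t_1,t_2,t_3\}$ are not simple.
On $M$, each of these two equals the average of $\{s_1,s_2,t_3\}$ and $\{t_1,t_2,s_3\}$.
Hence the simple matchings detect the relations of $A$, and our rings $R$ and $S$ are those of \cite{BB1}.

(i) Comparing unit cycles gives $\bar{b} = \bar{b}'$ and $\bar{a} = \bar{b}' + \bar{c}$.
So $\bar{a}, \bar{b} \in M_R$, and $\chi^{\bar{b}}$ divides $\chi^{\bar{a}}$ in $S$.
Suppose $\ell \bar{a} - \bar{b}$ is the class of a closed path at vertex $1$.
This path avoids the first eight matchings, and so consists of the loops $a$ and $b$.
That is impossible, since $\bar{a}$ and $\bar{b}$ are linearly independent.
Thus $R$ has no depiction, by Theorem \ref{depiction}.

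(ii) We now show that $A$ is geodesic.
The octagon with opposite sides identified gives a basis $\varepsilon_1, \ldots, \varepsilon_4$ of $H_1(\Sigma)$ with intersection numbers $\varepsilon_i \cdot \varepsilon_j = 1$ for $i < j$.
For each $\xi = \pm \varepsilon_i$ we need a geodesic cycle of homology class $\xi$ at one vertex, and a geodesic cycle at the other vertex that does not cross it transversely.
Recall that a cycle is geodesic if no cyclic permutation of a representative has a contractible cyclic subpath.
Such a subpath would have class a positive multiple of $\sigma$, so every cycle that avoids a perfect matching is geodesic.
In particular, $b'$ and $c$ are geodesic.

The two faces containing $s_n$ and $t_n$ form an annulus, whose core $\kappa_n$ crosses only these two arrows.
The curves $\kappa_2, \kappa_3$ are disjoint and have connected complement, so they form a basis of a primitive isotropic sublattice of $H_1(\Sigma)$.
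So do $\varepsilon_2 - \varepsilon_1$ and $\varepsilon_4 - \varepsilon_3$.
Every symplectic automorphism of $H_1(\Sigma)$ is induced by a homeomorphism.
We may thus embed $Q$ so that $\kappa_2$ and $\kappa_3$ have these two classes.
Then $\xi \cdot \kappa_n = 0$ for exactly one $n \in \{2,3\}$.

By Lemma \ref{eg}.1, there is a nonnegative circulation $u$ of homology class $\xi$ with $F(u) \neq \emptyset$.
It contains $s_n$ and $t_n$ equally often.
Since
$$\bar{s}_2 + \bar{t}_2 = \bar{s}_1 + \bar{t}_1 + \bar{c}, \qquad \bar{s}_3 + \bar{t}_3 = \bar{s}_1 + \bar{t}_1,$$
we may assume that it contains neither.
As $u$ crosses the other core, its support is connected and contains both vertices.
So $u$ is a geodesic cycle at vertex $1$.
At vertex $2$, take the loop $b'$ if $n = 2$, and $c$ if $n = 3$.
On one side of this loop the only arrows are $s_n$ and $t_n$, so $u$ does not cross it.
\end{proof}

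\subsection{Endomorphism ring structure}

\begin{Proposition} \label{reflexive}
Suppose $r \in M_R$ satisfies $R[\chi^{-r}] = S[\chi^{-r}] =: S'$, and set $A' := A \otimes_R S'$.
Let $i,j \in Q_0$, and let $m \in \Lambda$ satisfy $\partial m = j - i$.
\begin{enumerate}
\item If $F(r) \neq \emptyset$, then $\min_{y \in F(r)} y(m)$ is attained at a simple matching.
\item $\chi^m \in e_jA'e_i$ if and only if $x(m) \geq 0$ for all $x \in F(r) \cap \mathcal{S}$.
\item Left multiplication is an isomorphism $A' \cong \End_{S'}(A'e_i)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose $y(m) \geq 0$ for all $y \in F(r)$.
By Lemma \ref{eg}.1, for large $\ell$ the class $m + \ell r$ is the sum of the class of a path from $i$ to $j$ and an element of $M^+$.
After adding a further multiple of $r$, that element lies in $M_R$.
Hence $m + \ell r$ is the class of a path for all large $\ell$, and $\chi^m \in e_jA'e_i$.
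Conversely, $\chi^m \in e_jA'e_i$ clearly implies $y(m) \geq 0$ for all $y \in F(r)$.
So (2) follows from (1).

(1): Let $\mu$ be the minimum.
For large $\ell$, the element $m - \mu \sigma + \ell r$ is the class of a path $p$, and $F(p)$ is the set of members of $F(r)$ at which the minimum is attained.
If $r \neq 0$, apply Proposition \ref{simple}.

Suppose $r = 0$, so that $R = S$.
If $p$ is trivial, replace it by an arrow that avoids some perfect matching; one exists since $g \geq 1$.
By Proposition \ref{sphere}, there are $y \in F(p)$ and a cycle $c$ in $Q \setminus y$.
Then $0 \neq \bar{c} \in M_R$ and $y \in F(p) \cap F(c)$, so Proposition \ref{simple} again applies.

(3): We argue as in \cite[Lemma 4.12]{BB1}.
After inverting $\chi^{\sigma}$, each $e_jA'e_i$ becomes a free $k[M]$-module of rank one.
Thus an $S'$-linear map $e_jA'e_i \to e_lA'e_i$ is multiplication by a linear combination of monomials $\chi^{m'}$ with $\partial m' = l - j$.
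Both modules are spanned by monomials, so each of these monomials also maps $e_jA'e_i$ into $e_lA'e_i$.

Let $x \in F(r) \cap \mathcal{S}$, and choose a path $q$ from $i$ to $j$ that avoids $x$.
Then $x(m') = x(m' + \bar{q}) \geq 0$.
By (2), $\chi^{m'} \in e_lA'e_j$.
This proves surjectivity, and injectivity holds because $k[\Lambda]$ is a domain.
\end{proof}

\begin{Theorem} \label{endo}
Conditions (4) and (5) of Theorem C are equivalent, and the final statement of Theorem C holds.
\end{Theorem}

\begin{proof}
If (4) holds, then $A'e_i$ is a finitely generated module over the noetherian ring $S'$.
Localizing Proposition \ref{reflexive}.3 at $\p$ gives (5).

Suppose (5) holds.
The $R_{\p}$-module $A_{\p}e_i$ is torsion-free, and right multiplication by an element of $(S_i)_{\p}$ is scalar multiplication by an element of $\operatorname{Frac} R$.
It is therefore central in $\End_{R_{\p}}(A_{\p}e_i)$.
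But the center of $A_{\p}$ is $\bigcap_j (S_j)_{\p} = R_{\p}$.
So $(S_i)_{\p} = R_{\p}$ for every $i$, and $S_{\p} = R_{\p}$.
Theorem \ref{local} then gives (4).

For the final statement, suppose $R = S$.
Then $A$ is a finite module over the noetherian ring $R$, and Proposition \ref{reflexive} applies with $r = 0$.
Conversely, if $A$ or $R$ is noetherian, apply Theorem \ref{local} to the ideal $\p$ spanned by the nonconstant monomials of $R$; this gives $R = S$.
If $A \cong \End_R(Ae_i)$ for every $i$, then the argument of the previous paragraph gives $R = S$ directly.
\end{proof}

\section{Noetherian ghor algebras on hyperbolic surfaces}

Let $\nu$ be the number of pinched points of $\Sigma$.
In this section homology has rational coefficients.
The map $\zeta \mapsto \zeta \frown [\Sigma]$ is the composition
$$H^1(\Sigma) \twoheadrightarrow H^1(\tilde{\Sigma}) \cong H_1(\tilde{\Sigma}) \hookrightarrow H_1(\Sigma),$$
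and so has rank $2g$.

\begin{Lemma} \label{cap}
Suppose $[\Sigma] = \sum_{t \in \Z/s} C_t$ and $\partial C_t = z_t - z_{t+1}$, where the $z_t$ are circulations.
Let $Y_t$ be a subcomplex that supports $C_t$, $z_t$, and $z_{t+1}$.
If $\zeta \in H^1(\Sigma)$ vanishes on each $Y_t$, then $\zeta \frown [\Sigma]$ is a sum of classes, each carried by the support of some $z_t$.
\end{Lemma}

\begin{proof}
Work in a triangulation, and let $\psi_t$ be a primitive on $Y_t$ of a cocycle representing $\zeta$.
By the Leibniz rule for the cap product, $\zeta \frown [\Sigma]$ is represented, up to sign, by
$$\sum_t \psi_t \frown (z_t - z_{t+1}) = \sum_t (\psi_t - \psi_{t-1}) \frown z_t.$$
The function $\psi_t - \psi_{t-1}$ is locally constant on the support of $z_t$, so each term on the right is a cycle there.
\end{proof}

A \textit{weighting} is a function $w: Q_1 \to \mathbb{R}_{>0}$ with sum $1$ on each unit cycle.
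It defines a length for paths, which depends only on their class.

\begin{Proposition} \label{diameter}
Suppose $g \geq 2$ and $R = S$.
For every weighting $w$ and all $i,j \in Q_0$, there is a path from $i$ to $j$ of length at most $D := 20\nu + 30$.
\end{Proposition}

\begin{proof}
Let $c$ be a shortest cycle with nonzero homology class $[c]$.
By minimality, every nonnegative chain of class $\bar{c}$ is a simple cycle, and $\bar{c} - \sigma \notin M^+$.
Thus $F(c) \neq \emptyset$.
Lemma \ref{sweep} gives regions $X_t$ and simple cycles $c_t$ of class $\bar{c}$, indexed by $t \in \Z/s$, with $\partial [X_t] = c_{t-1} - c_t$.

(i) We claim that each vertex of $X_t$ is pinched or lies on $c_{t-1} \cup c_t$.
Since $R = S$, every vertex lies on a cycle of class $\bar{c}$, and so meets an arrow of $Q_c$.
Turn about a non-pinched vertex, starting in a face of $X_t$.
The first arrow of $Q_c$ that we reach is adjacent to $X_t$, and so lies on $c_{t-1}$ or $c_t$.

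Furthermore, $X_t$ meets both of these cycles.
If they are distinct, this holds because each has an arrow that the other lacks.
If they are equal, it holds because some arrow of $Q_c$ is adjacent to $X_t$.

Say that a face is \textit{near} $c_t$ if it ends a sequence of at most $\nu + 1$ faces in which the first meets $c_t$ and consecutive faces share a vertex.
Each face of $X_t$ is near $c_{t-1}$ or $c_t$.
Indeed, in a shortest sequence in $X_t$ that starts on $c_{t-1} \cup c_t$, the shared vertices are distinct and pinched.

(ii) We claim that $w(c) \leq 2\nu + 3$.
Assume not, and let $Y_t$ be the union of $c_t$ and the closed faces near it.
For each vertex $v$ of $Y_t$, choose a vertex $\pi(v)$ of $c_t$ and paths $p_v: \pi(v) \to v$ and $q_v: v \to \pi(v)$, whose sum is a sum of at most $\nu + 1$ unit cycles.

For an arrow $a: v \to v'$ of $Y_t$, let $a'$ be the rest of a unit cycle containing $a$.
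Close up the paths $q_{v'} a p_v$ and $q_v a' p_{v'}$ by the shortest subpaths of $c_t$, to obtain closed paths $d_a$ and $d'_a$.
Then $d_a + d'_a$ is a sum of at most $2\nu + 3$ unit cycles and at most one copy of $c_t$.
So one of $d_a$, $d'_a$ is shorter than $c$, and hence null-homologous.
Thus $[d_a] \in \Q [c]$.

A circulation $u$ on $Y_t$ differs from $\sum_a u(a) d_a$ by a combination of unit cycles and $c_t$.
Therefore $H_1(Y_t)$ maps into $\Q[c]$.

Let $X_t^-$ be the set of faces of $X_t$ near $c_{t-1}$, and $X_t^+$ the set of its remaining faces.
Set
$$z_t := c_{t-1} - \partial [X_t^-] = c_t + \partial [X_t^+], \qquad C_t := [X_t^+] + [X_{t+1}^-].$$
By Lemma \ref{cap}, every $\zeta$ that vanishes on $[c]$ satisfies $\zeta \frown [\Sigma] \in \Q[c]$.
This gives $2g \leq 2$, a contradiction.

(iii) Let $Z_t$ be the union of $c_{t-1}$, $c_t$, and the closed faces of $X_t$.
By (i), $Z_t$ is connected and has at most $\nu$ vertices off these two cycles.
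Each arrow of a face can be reversed by a path of length less than $1$.
So by (ii), any vertex of $Z_t$ can be reached from any other by a path in $Z_t$ of length at most
$$2w(c) + \nu + 1 \leq 5\nu + 7.$$
Hence $H_1(Z_t)$ is spanned by cycles of length at most $10\nu + 15$.
Call a cycle \textit{short} if it satisfies this bound, and let $L \subseteq H_1(\Sigma)$ be the span of the short cycles.
Lemma \ref{cap}, applied with $z_t = c_t$ and $C_t = [X_{t+1}]$, shows that
\begin{equation} \label{L}
\zeta|_L = 0 \ \ \Longrightarrow \ \ \zeta \frown [\Sigma] \in \Q[c].
\end{equation}

(iv) We claim that there are short cycles $d$, $d'$ such that every cycle homologous to $d$ meets every cycle homologous to $d'$.

First suppose that some short cycle $d$ has class outside $H_1(\tilde{\Sigma})$.
The lift of $d$ to $\tilde{\Sigma}$ then has nonzero boundary.
This boundary lies over the pinched points and depends only on $[d]$.
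So all cycles homologous to $d$ pass through a common pinched point, and we take $d' = d$.

Otherwise $L \subseteq H_1(\tilde{\Sigma})$.
By (\ref{L}), $\dim L \geq 2g - 1 > g$, so $L$ is not isotropic.
We take $d$, $d'$ with nonzero intersection number.

Since $R = S$, there is a cycle at $i$ of class $\bar{d}$ and a cycle at $j$ of class $\bar{d}'$.
These cycles meet, which yields a path from $i$ to $j$ of length at most $w(d) + w(d') \leq D$.
\end{proof}

\begin{Theorem} \label{finite}
If $g \geq 2$, then there are only finitely many isomorphism classes of noetherian ghor algebras on $\Sigma$.
\end{Theorem}

\begin{proof}
Let $A$ be noetherian, so that $R = S$ by Theorem C.
By Proposition \ref{diameter}, for each weighting the group $M$ is generated by classes of cycles of length at most $2D+1$.

(i) We first bound $|\mathcal{S}|$.
Let $\Delta \subset \operatorname{Hom}(M,\mathbb{R})$ be the convex hull of the restrictions of the perfect matchings to $M$.
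By Lemma \ref{eg}.2, $\Delta$ has dimension $N$.
Its centroid is the restriction of a convex combination $w$ of all the perfect matchings with positive coefficients, and $w$ is a weighting.

A nonnegative affine function on an $N$-dimensional convex body is at most $N+1$ times its value at the centroid.
Choose $N+1$ cycles of $w$-length at most $2D+1$ with linearly independent classes.
On each of them, every perfect matching takes an integer value between $0$ and $(N+1)(2D+1)$, and these values determine its restriction to $M$.

Distinct simple matchings have distinct restrictions.
Indeed, a simple matching $x$ is the only perfect matching that avoids a closed path with support $Q \setminus x$.
Therefore
$$|\mathcal{S}| \leq B := \big((N+1)(2D+1)+1\big)^{N+1}.$$

(ii) Apply Proposition \ref{reflexive}.1, with $r = 0$, to $\sigma - \bar{a}$.
This shows that each arrow $a$ lies in a simple matching.
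So the average $w$ of the simple matchings is a weighting.

Define $\tau: \Lambda \to \Z^{\mathcal{S}}$ by $\tau(m) := (x(m))_{x \in \mathcal{S}}$.
By Proposition \ref{reflexive}.1 and Lemma \ref{eg}.2, $\tau$ is injective on $M$.
Fix a vertex, and choose a path $p_j$ of $w$-length at most $D$ from it to each $j \in Q_0$.
By Proposition \ref{reflexive}.2, $A$ is isomorphic to the algebra of matrices over $k[\mathcal{S}]$ whose $(j,i)$ entry lies in the span of the monomials with exponent in
$$\tau(\bar{p}_j) - \tau(\bar{p}_i) + \tau(M).$$

The vectors $\tau(\bar{p}_j)$ are distinct.
Otherwise there would be paths $i \to j$ and $j \to i$, with $i \neq j$, that avoid every simple matching.
Both these vectors and a set of generators of $\tau(M)$ have nonnegative entries with sum at most $B(2D+1)$.
As $|\mathcal{S}| \leq B$, there are only finitely many possibilities for these data.
\end{proof}

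We close with two examples.
Unit cycles are again listed in the order traversed.

\begin{Example} \label{cyclic}
Let $n = 2g+2$, and let $Q$ have vertex set $\Z/n$ and arrows $a_t, b_t: t \to t+1$.
Take black unit cycles $(a_1, \ldots, a_n)$ and $(b_1, \ldots, b_n)$, and white unit cycles $(a_1, b_2, a_3, \ldots, b_n)$ and $(b_1, a_2, b_3, \ldots, a_n)$.
The four corners at each vertex form a single circle.
The surface is thus smooth, with Euler characteristic $n - 2n + 4 = 2 - 2g$.
The sets $\{a_t, b_t\}$ are perfect matchings, and every cycle passes through every vertex.
So $R = S$, and $A$ is a noetherian ghor algebra with $2g+2$ vertices.
\end{Example}

\begin{Example} \label{singular}
Let $Q$ have one vertex and loops $a_1, \ldots, a_7$, with black unit cycles $(a_1,a_2,a_7)$, $(a_3,a_4,a_5,a_6)$ and white unit cycles $(a_1,a_5,a_2,a_6)$, $(a_4,a_3,a_7)$.
Turning about the vertex, the heads of the loops appear in the order $a_1, a_5, a_2, a_3, a_7, a_6, a_4$.
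So $\Sigma$ is smooth of genus $2$.

The perfect matchings are the sets $\{a_i, a_j\}$ with $i \in \{1,2\}$ and $j \in \{3,4\}$, together with $\{a_5,a_7\}$ and $\{a_6,a_7\}$.
Hence $a_7 = a_5a_6$ in $A$, and
$$A = R = S \cong k[a_1, \ldots, a_6]/(a_1a_2 - a_3a_4).$$
This algebra is noetherian, and its localization at the origin has infinite global dimension.
It is also geodesic, since there is only one vertex and each nonzero homology class contains a cycle that avoids a perfect matching.
Consequently, the bound $2g+1$ on global dimension stated in \cite{BB3} requires a further hypothesis.
\end{Example}

\end{document}
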